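\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{{\bf P}^2}
\newcommand{\OO}{{\cal O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{A short proof of the maximal rank theorem\\ for six fat points in $\PP$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guardo and Harbourne found the graded Betti numbers of all fat point ideals
supported at six distinct points of $\PP$, by showing that multiplication by
linear forms has maximal rank for every nef class on the blow up of the points.
We give a short, self-contained proof of their theorem which needs neither a
computer nor a classification of the configurations. The ground field is
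algebraically closed, of any characteristic.
\end{abstract}

\section{Introduction}\label{intro}

Let $X$ be the blow up of $\PP$ at six distinct points $p_1,\ldots,p_6$, with
exceptional curves $E_1,\ldots,E_6$, and let $E_0$ be the pullback of the class
of a line. (Section \ref{bkgd} has the remaining definitions.) Finding the graded
Betti numbers of the ideal of $Z=m_1p_1+\cdots+m_6p_6$ comes down to finding the
ranks of the multiplication maps
$$\mu_F:H^0(X,F)\otimes H^0(X,E_0)\to H^0(X,F+E_0)$$
for nef classes $F$. The main theorem of Guardo and Harbourne
\cite[Theorem 3.1]{GH} says that these maps have maximal rank, however the six
points are placed.

We reprove this as Theorem \ref{mainThm}, in a form that also tells which
alternative holds: $\mu_F$ is surjective, unless $F$ is
$5E_0-2(E_1+\cdots+E_6)$ or a positive multiple of one of the classes
$3E_0-(E_1+\cdots+E_6)-E_i$, and then it is injective.

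Only the proof is offered as new. It turns on the identity
$$F-(E_0-E_i)=K_X+F+Q_i,$$
where $Q_i$ is the class of a conic through the five points other than $p_i$.
The $H^1$ of the left side is the obstruction to the base point free pencil trick
for the lines through $p_i$. The right side shows that this group vanishes as soon
as $F\cdot Q_i>0$. Two such indices $i$ suffice to make $\mu_F$ surjective, in
every configuration. If there are not two, then $F$ is orthogonal to five of the
$Q_i$, so it lies in a lattice of rank 2, and a few lines dispose of it.

We turn to earlier work. Catalisano \cite{Cat} treated points on a smooth conic,
Harbourne \cite{FreeRes} points on an arbitrary conic, and Fitchett \cite{Fi} six
general points. Seven and eight general points are treated in \cite{Alg} and
\cite{FHH}. The proof in \cite{GH} quotes \cite{FreeRes} and \cite{Fi}, and is
then left with four configurations. For each of these it extracts generators of
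the nef cone from a list of 1279 classes, checks by machine the generators and
certain sums of them, and concludes by induction. The sequel \cite{GH2} uses the
same approach for infinitely near points when $-K_X$ is nef; we consider only
distinct points. We know of no other proof covering all configurations.

Several of our tools are known. Lemma \ref{negLem} is standard, and Lemma
\ref{nefLem} is a special case of results of Harbourne \cite{K2,ARS}; both are also
part of \cite[Lemma 2.1]{GH}. Lemma \ref{vanLem} is a simple form of Ramanujam's
connectedness argument \cite{Ram}. Lemma \ref{pencilLem}(a) comes from
\cite[Lemma 4.1]{IGP}. The closest antecedent of our method is \cite{Alg}. For
effective $F$ with $h^1(X,F)=0$, Lemma \ref{pencilLem}(b) follows by
Riemann--Roch from the two-pencil bound of \cite[Proposition II.2(d)]{Alg}, and
Lemma \ref{conicLem} is a variant of a reduction step in that paper. All of these
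are proved below. We assume only Riemann--Roch, Serre duality, adjunction, the
Hodge index theorem, and the fact that a nef class has nonnegative square.

The saving over \cite{GH} comes from the choice of surjectivity criterion. The one
used there requires $h^1(X,F-E_i)=0$, and this depends on the configuration.
Using a second pencil replaces it by the condition $h^1(X,F+E_0-E_i-E_j)=0$, which
holds for every nef $F$.

\section{Background}\label{bkgd}

Let $k$ be an algebraically closed field and let $R=k[x,y,z]$ be the homogeneous
coordinate ring of $\PP$. For integers $m_i\ge0$, the fat point subscheme
$Z=m_1p_1+\cdots+m_6p_6$ has ideal $I(Z)=\bigcap_i I(p_i)^{m_i}$. Its minimal free
resolution has the shape
$$0\to\bigoplus_d R[-d]^{s_d}\to\bigoplus_d R[-d]^{t_d}\to I(Z)\to0.$$
If $F(Z,d)=dE_0-\sum_i m_iE_i$, then $I(Z)_d=H^0(X,F(Z,d))$ and $t_{d+1}$ is the
dimension of the cokernel of $\mu_{F(Z,d)}$. Moreover $s_d=t_d-\Delta^3h_Z(d)$,
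where $h_Z(d)=\dim I(Z)_d$ and $\Delta h(d)=h(d)-h(d-1)$.

The classes $E_0,\ldots,E_6$ are an orthogonal basis of the class group of $X$,
with $E_0^2=1$ and $E_i^2=-1$ for $i>0$. The canonical class is
$K=-3E_0+E_1+\cdots+E_6$. From now on we omit $X$ from cohomology groups, and the
indices $i,j$ lie in $\{1,\ldots,6\}$. A class $A$ is \emph{effective} if
$h^0(A)>0$, and \emph{nef} if it meets every effective class nonnegatively. A
linear map has \emph{maximal rank} if it is injective or surjective. When $D$ is an
effective divisor, we regard $H^0(A-D)$ as the subspace of $H^0(A)$ of sections
vanishing on $D$. Riemann--Roch reads $\chi(A)=1+(A^2-K\cdot A)/2$. Since $E_0$ is
nef, duality gives $h^2(A)=0$ whenever $A\cdot E_0>-3$.

Two points lie on a line, five lie on a conic, and six impose at most six
conditions on cubics. Hence the classes
$$L_{ij}=E_0-E_i-E_j\quad(i\ne j),\qquad Q_i=2E_0-\sum_{j\ne i}E_j$$
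are effective, and $h^0(-K)\ge4$. Note that
\begin{equation}\label{sumQ}
-5K=3E_0+Q_1+\cdots+Q_6.
\end{equation}
A nef class $F$ has $0\le F\cdot E_i\le F\cdot E_0$, since $E_i$ and $E_0-E_i$ are
effective. So if $F\ne0$ is nef, then $F\cdot E_0>0$, and therefore $-K\cdot F>0$
by (\ref{sumQ}).

By a \emph{negative curve} we mean a prime divisor of negative self-intersection.
Every other prime divisor is nef.

\begin{lem}\label{negLem}
The negative curves on $X$ are the $E_i$, the proper transforms of the lines through
at least two of the points, and the proper transforms of the smooth conics through
at least five. In particular, there are finitely many.
\end{lem}

\begin{proof}
For prime divisors $C$ with $C\cdot E_0\le2$ the description is immediate. If
$C\cdot E_0\ge3$, then $C$ is not a component of a member of any $|Q_i|$, so
$C\cdot Q_i\ge0$. Thus $-K\cdot C\ge2$ by (\ref{sumQ}), and $C^2\ge0$ by adjunction.
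\end{proof}

The next lemma supplies all the vanishing we need.

\begin{lem}\label{vanLem}
Let $G$ be a class such that $h^1(G)=0$ and $G-K$ is effective. Let $F$ be a sum of
nef prime divisors with $F\cdot(G-K)>0$. Then $h^1(G+F)=0$.
\end{lem}

\begin{proof}
Write $F=C_1+\cdots+C_r$, where the $C_n$ are nef prime divisors and
$C_1\cdot(G-K)>0$. Put $G_0=G$ and $G_n=G_{n-1}+C_n$. We claim that
$C_n\cdot(G_{n-1}-K)>0$ for $1\le n\le r$. This is given for $n=1$. For $n>1$ we have
$$C_n\cdot(G_{n-1}-K)\ge C_n\cdot(G-K)+C_n\cdot C_1,$$
and both terms on the right are nonnegative. If the second is 0, then the class of
$C_n$ is a positive rational multiple of that of $C_1$, by the Hodge index theorem,
and so the first is positive. This proves the claim.

By adjunction and duality, $H^1(C_n,\OO_{C_n}(G_n))$ is dual to
$H^0(C_n,\OO_{C_n}(K-G_{n-1}))$. The latter is 0, because the bundle has negative
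degree and $C_n$ is integral. Hence $H^1(G_{n-1})\to H^1(G_n)$ is surjective for each
$n$, and so $h^1(G_r)=0$.
\end{proof}

In fact every nef class is a sum of the kind just considered.

\begin{lem}\label{nefLem}
Let $F$ be nef. Then $|F|$ is nonempty and has no fixed components, $F$ is the class
of a (possibly empty) sum of nef prime divisors, and $h^0(F)=\chi(F)$.
\end{lem}

\begin{proof}
As $h^2(F)=0$, we have $h^0(F)\ge\chi(F)\ge1$. Write $F=M+N$, where $N$ is the fixed
divisor of $|F|$. No negative curve is fixed in $|M|$, and there are only finitely
many, so some member of $|M|$ contains none of them. Thus $M$ is a sum of nef prime
divisors. Then $h^1(M)=0$: this is clear if $M=0$, and otherwise it is Lemma
\ref{vanLem} with $G=0$. So $h^0(M)=\chi(M)$, and it remains to show that $N=0$.

Suppose not. Since $h^0(N)=1<h^0(-K)$, the class $K+N$ is not effective. Hence
$h^2(-N)=0=h^0(-N)$, and $\chi(-N)\le0$. Riemann--Roch now gives the contradiction
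$$h^0(M)=\chi(F-N)=\chi(F)+\chi(-N)-1-F\cdot N<\chi(F)\le h^0(F)=h^0(M).\qedhere$$
\end{proof}

\begin{rem}\label{HilbRem}
As in \cite{GH}, these facts compute $h^0(A)$ for every class $A$. If $A$ meets a
negative curve negatively, subtract that curve; this does not change $h^0$. Repeat
until the resulting class $M$ either has $M\cdot E_0<0$ or meets all negative curves
nonnegatively. The process ends, because only finitely many consecutive steps can
subtract curves $E_i$, and every other step lowers the degree. If $M\cdot E_0<0$,
then $h^0(A)=0$. Otherwise $h^2(M)=0$, and $M$ is nef if it is effective, so
$h^0(A)=\max(0,\chi(M))$. When $A$ is effective we call $M$ its \emph{nef part}. By
Lemma \ref{nefLem}, it is the moving part of $|A|$.
\end{rem}

We come now to $\mu_F$. The following criteria apply to any class $F$.

\begin{lem}\label{pencilLem}
Let $i\ne j$.
\begin{description}
\item[(a)] If $h^0(F-E_i)=h^0(F-E_0+E_i)=0$, then $\mu_F$ is injective.
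\item[(b)] If $h^1(F-E_0+E_i)=h^1(F-E_0+E_j)=h^1(F+L_{ij})=0$, then $\mu_F$ is
surjective.
\end{description}
\end{lem}

\begin{proof}
Choose coordinates so that $x$ and $y$ vanish at $p_i$. They span the base point
free pencil $H^0(E_0-E_i)$, so we have the exact Koszul sequence
\begin{equation}\label{koszul}
0\to\OO_X(F-E_0+E_i)\to\OO_X(F)^{\oplus2}\xrightarrow{(x,y)}\OO_X(F+E_0-E_i)\to0.
\end{equation}

(a) Suppose $xf+yg+zh=0$ with $f,g,h\in H^0(F)$. Since $x$ and $y$ vanish on $E_i$
and $z$ does not, $h\in H^0(F-E_i)=0$. By (\ref{koszul}), the pair $(f,g)$ then comes
from $H^0(F-E_0+E_i)=0$.

(b) By (\ref{koszul}), the image of $\mu_F$ contains $H^0(F+E_0-E_i)$. Likewise it
contains $H^0(F+E_0-E_j)$. Because $E_i$ and $E_j$ are disjoint, the sequence
$$0\to\OO_X(F+L_{ij})\to\OO_X(F+E_0-E_i)\oplus\OO_X(F+E_0-E_j)\to\OO_X(F+E_0)\to0$$
is exact. As $h^1(F+L_{ij})=0$, the two subspaces span $H^0(F+E_0)$.
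\end{proof}

\begin{lem}\label{conicLem}
Let $C$ be the proper transform of a smooth conic, and let $F$ be nef with
$F\cdot C=0$. If $\mu_{F-C}$ is surjective, then so is $\mu_F$.
\end{lem}

\begin{proof}
By Lemma \ref{nefLem}, some $f\in H^0(F)$ is not identically zero on $C$. Since
$F\cdot C=0$, it has no zeros on $C$. Given $s\in H^0(F+E_0)$, the quotient $s/f$
thus restricts to a section of $\OO_C(E_0)\cong\OO_{{\bf P}^1}(2)$. The linear forms
restrict injectively to this 3-dimensional space of sections, so $s/f$ agrees on $C$
with a linear form $\ell$. Then $s-\ell f$ lies in $H^0(F-C+E_0)$, which is the image
of $\mu_{F-C}$ and hence is contained in the image of $\mu_F$. So $s$ is in the image
of $\mu_F$.
\end{proof}

\section{The Main Results}\label{main}

We first give a numerical condition for surjectivity, then deduce the theorem, and
end with the application to resolutions.

\begin{prop}\label{keyProp}
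If $F$ is nef and meets two of the classes $Q_1,\ldots,Q_6$ positively, then $\mu_F$
is surjective.
\end{prop}

\begin{proof}
Say $F\cdot Q_i>0$ and $F\cdot Q_j>0$, with $i\ne j$. By Lemma \ref{nefLem}, $F$ is a
sum of nef prime divisors. We apply Lemma \ref{vanLem} three times.

For $G=E_i-E_0$ we have $h^0(G)=h^2(G)=\chi(G)=0$, so $h^1(G)=0$. Also $G-K=Q_i$.
Hence $h^1(F-E_0+E_i)=0$, and in the same way $h^1(F-E_0+E_j)=0$.

For $G=L_{ij}$ we have $h^0(G)=\chi(G)=1$ and $h^2(G)=0$, so $h^1(G)=0$. Also $G-K$ is
effective, and $F\cdot(G-K)\ge-K\cdot F>0$. Hence $h^1(F+L_{ij})=0$.

Lemma \ref{pencilLem}(b) now applies.
\end{proof}

To describe the remaining classes, put
$$T=5E_0-2(E_1+\cdots+E_6),\qquad P_i=3E_0-(E_1+\cdots+E_6)-E_i.$$
For $i\ne j$, direct calculation gives
\begin{equation}\label{relations}
\begin{gathered}
T=P_i+Q_i,\qquad P_i=Q_j+L_{ij},\\
T\cdot Q_i=P_i\cdot Q_j=P_i\cdot L_{ij}=0,\qquad T\cdot L_{ij}=P_i\cdot Q_i=1.
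\end{gathered}
\end{equation}

\begin{thm}\label{mainThm}
Let $X$ be the blow up of $\PP$ at any six distinct points, and let $F$ be a nef
class on $X$. Then $\mu_F$ has maximal rank. More precisely, $\mu_F$ is injective if
$F$ is $T$ or a positive multiple of some $P_i$, and $\mu_F$ is surjective in every
other case.
\end{thm}

\begin{proof}
The intersection numbers of $F$ with $F-E_i$ and $F-E_0+E_i$ are $-1$ and $-2$ when
$F=T$, and they are $-2b$ and $-b$ when $F=bP_i$. For $F$ nef and $b>0$, it follows
in both cases that neither class is effective. So $\mu_F$ is injective by Lemma
\ref{pencilLem}(a).

Now let $F=dE_0-\sum_i m_iE_i$ be any other nef class. Since $\mu_0$ is bijective, we
may assume $F\ne0$. Index the points so that $m_1\ge\cdots\ge m_6$. As
$F\cdot Q_i=2d-(m_1+\cdots+m_6)+m_i$, we have
$$F\cdot Q_1\ge F\cdot Q_2\ge\cdots\ge F\cdot Q_6\ge0.$$
If $F\cdot Q_2>0$, we are done by Proposition \ref{keyProp}.

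So assume $F\cdot Q_2=\cdots=F\cdot Q_6=0$. This says that $m_2=\cdots=m_6$ and
$2d=m_1+4m_2$. Consider the nonnegative integers
$$a=F\cdot L_{12}=d-m_1-m_2,\qquad b=F\cdot Q_1=m_1-m_2.$$
Solving gives $d=5a+3b$, $m_1=2a+2b$ and $m_2=2a+b$, that is,
$$F=aT+bP_1.$$
Since $F$ is neither $T$ nor a multiple of $P_1$, we have $a\ge1$ and $a+b\ge2$.

The sum of any three of the $m_i$ is at least $6a+3b>d$, and the sum of all six is
$12a+7b>2d$. As $F$ is nef, no three of the points are collinear and no conic contains
all six. Therefore each $L_{ij}$ is the class of a prime divisor, and each $Q_i$ is
the class of the proper transform of a smooth conic. By (\ref{relations}), the
effective divisors $P_i=Q_j+L_{ij}$ and $T=Q_1+Q_2+L_{12}$ meet each of their
components nonnegatively, so they are nef.

If $b\ge1$, the class
$$F-Q_2=(a-1)T+bP_1+P_2$$
is nef, and it meets $Q_1$ and $Q_2$ in $b$ and 1 respectively. So $\mu_{F-Q_2}$ is
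surjective by Proposition \ref{keyProp}. Since $F\cdot Q_2=0$, Lemma \ref{conicLem}
shows that $\mu_F$ is surjective.

If $b=0$, then $a\ge2$, and $F-Q_1=(a-1)T+P_1$ is a nef class of the kind just
treated. Since $F\cdot Q_1=0$, Lemma \ref{conicLem} again shows that $\mu_F$ is
surjective.
\end{proof}

By Lemma \ref{nefLem}, when $T$ is nef the cokernel of $\mu_T$ has dimension
$10-9=1$, and when $P_i$ is nef the cokernel of $\mu_{bP_i}$ has dimension
$(4b+3)-3(b+1)=b$. So none of the exceptions in the theorem can be dropped.

The graded Betti numbers now follow as in \cite{GH}. Allowing $m_i=0$ covers the
case of fewer than six points.

\begin{cor}\label{BettiCor}
Let $Z=m_1p_1+\cdots+m_6p_6$. If $h_Z(d)=0$, then $t_{d+1}=h_Z(d+1)$. Otherwise
$$t_{d+1}=h_Z(d+1)-\min\bigl(3\chi(M),\,\chi(M+E_0)\bigr),$$
where $M$ is the nef part of $F(Z,d)$. Consequently the graded Betti numbers of $I(Z)$
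depend only on the $m_i$, on which sets of the points are collinear, and on whether
all six lie on a conic.
\end{cor}

\begin{proof}
The first claim is clear. For the second, multiplication by the equation of the fixed
divisor of $|F(Z,d)|$ identifies the image of $\mu_M$ with that of $\mu_{F(Z,d)}$.
Both $M$ and $M+E_0$ are nef, so by Theorem \ref{mainThm} and Lemma \ref{nefLem} this
image has dimension $\min(3\chi(M),\chi(M+E_0))$. Finally, the listed data determine
the classes of the negative curves, by Lemma \ref{negLem}. Hence they determine $h_Z$
and $M$, by Remark \ref{HilbRem}, and so also the $t_d$ and the $s_d$.
\end{proof}

\begin{example}
Suppose that $\{p_1,p_2,p_3\}$ and $\{p_1,p_4,p_5\}$ are the only collinear triples,
and let $Z=2p_1+\cdots+2p_6$. The class $F(Z,5)=T$ meets the proper transforms of both
lines negatively. Subtracting them leaves the nef class
$M=3E_0-E_2-E_3-E_4-E_5-2E_6$, for which $\chi(M)=3$ and $\chi(M+E_0)=8$. The same two
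subtractions take $F(Z,4)$ to $M-E_0$, which meets $M$ negatively, so $h_Z(4)=0$. For
$d\ge6$ the class $F(Z,d)$ is nef, so $h_Z(d)=\binom{d+2}{2}-18$, and $\mu_{F(Z,d)}$ is
surjective by Theorem \ref{mainThm}. Thus $t_5=3$, $t_6=10-8=2$, and all other $t_d$
vanish. The resolution is
$$0\to R[-7]^3\oplus R[-6]\to R[-6]^2\oplus R[-5]^3\to I(Z)\to0,$$
in agreement with the entry for configuration type 8 in \cite{GH}.
\end{example}

\begin{thebibliography}{FHH}

\bibitem[C]{Cat} M. V. Catalisano, \emph{``Fat'' points on a conic},
Comm. Algebra 19 (1991), 2153--2168.

\bibitem[F]{Fi} S. Fitchett, \emph{Maps of linear systems on blow-ups of the
projective plane}, J. Pure Appl. Algebra 156 (2001), 1--14.

\bibitem[FHH]{FHH} S. Fitchett, B. Harbourne and S. Holay, \emph{Resolutions of fat
point ideals involving eight general points of $\PP$}, J. Algebra 244 (2001),
684--705.

\bibitem[GH1]{GH} E. Guardo and B. Harbourne, \emph{Resolutions of ideals of any six
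fat points in $\PP$}, J. Algebra 318 (2007), 619--640; arXiv:math/0506611.

\bibitem[GH2]{GH2} E. Guardo and B. Harbourne, \emph{Configuration types and cubic
surfaces}, J. Algebra 320 (2008), 3519--3533.

\bibitem[H1]{K2} B. Harbourne, \emph{Rational surfaces with $K^2>0$},
Proc. Amer. Math. Soc. 124 (1996), 727--733.

\bibitem[H2]{ARS} B. Harbourne, \emph{Anticanonical rational surfaces},
Trans. Amer. Math. Soc. 349 (1997), 1191--1208.

\bibitem[H3]{FreeRes} B. Harbourne, \emph{Free resolutions of fat point ideals on
$\PP$}, J. Pure Appl. Algebra 125 (1998), 213--234.

\bibitem[H4]{IGP} B. Harbourne, \emph{The ideal generation problem for fat points},
J. Pure Appl. Algebra 145 (2000), 165--182.

\bibitem[H5]{Alg} B. Harbourne, \emph{An algorithm for fat points on $\PP$},
Canad. J. Math. 52 (2000), 123--140; arXiv:math/9803131.

\bibitem[R]{Ram} C. P. Ramanujam, \emph{Remarks on the Kodaira vanishing theorem},
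J. Indian Math. Soc. 36 (1972), 41--51.

\end{thebibliography}

\end{document}
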